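\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ups}{\upsilon}
\newcommand{\xx}{\mathtt{x}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator*{\argmin}{argmin}

\title{A short proof of the finite sample Fisher and Wilks\\ expansions in SLS models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short and elementary proof of the main result of \citet{Sp24}: the finite
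sample Fisher and Wilks expansions for a (penalized) maximum likelihood estimator in
stochastically linear smooth (SLS) models, together with the underlying ``basic lemma'' on
linearly perturbed optimization. One lower bound on the slope of the objective along the rays from
the Newton point yields
(1) existence and concentration of the estimator;
(2) the Fisher expansion;
(3) the Wilks expansion,
under both third- and fourth-order smoothness.
No fixed point theorem or iteration is used. The assumptions are weaker than the original ones,
and the remainders are attained by a univariate cubic. This example also shows that two numerical
constants in the original statement are too small on a part of the stated range. We recover them
where they are valid and give the best possible replacements elsewhere.
\end{abstract}

\noindent\emph{AMS 2010 Subject Classification:} Primary 62F10, 62E17. Secondary 90C31.

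\tableofcontents

\section{Introduction}

Let $L(\ups)$ be a random loss, such as a negative log-likelihood with or without a penalty.
Consider the estimator, its target, and the information matrix:
\[
  \tilde\ups=\argmin_{\ups}L(\ups),\qquad
  \ups^*=\argmin_{\ups}\E L(\ups),\qquad
  \F=\nabla^2\E L(\ups^*).
\]
In a \emph{stochastically linear smooth} (SLS) model, $f=\E L$ is convex and smooth, while
$\zeta=L-\E L$ is linear in $\ups$. The main result of \citet{Sp24} gives explicit, dimension-free
remainders in the \emph{Fisher and Wilks expansions}
\[
  \tilde\ups-\ups^*\approx-\F^{-1}\nabla\zeta,
  \qquad
  2L(\tilde\ups)-2L(\ups^*)\approx-\|\F^{-1/2}\nabla\zeta\|^2
\]
under third-order smoothness (3S), and in their refinements under fourth-order smoothness (4S).
It is stated there as Theorems 2.3, 2.4, and 2.6, and in deterministic form as Theorems A.6, A.8,
and A.10. This note proves these results from scratch and deduces the risk bounds.

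\subsection{Earlier proofs and related tools}

The proof in \citet{Sp24} has several stages. The 3S Wilks expansion rests on a localization
theorem and a lemma on quadratic programming. The 3S Fisher expansion needs another localization,
along the lines through the Newton point $\ups^*-\F^{-1}\nabla\zeta$, then a new expansion of the
gradient and the solution of a quadratic inequality. For the 4S results, the analysis is repeated
at a corrected Newton point. The closest later work is \citet{Sp25}, which keeps the division into
these stages and states the expansions with revised constants.

The shortest earlier route to the 3S Fisher expansion known to us goes through a fixed point
theorem; see \citet[Theorem 2.2]{Ku18}. One checks that the simplified Newton map sends a ball into
itself and contracts it, and then invokes the contraction principle. This locates the estimator.
The minimal value, and hence the Wilks expansion, needs a further argument.

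The ingredients used below are classical. The scalar majorant, the radius $s(t)b$, and the
threshold $t<1/2$ are those of \citet{Ka48}; see also \citet{FS12}. \citet{HP93} trap the minimizer
of a convex function in a ball around the minimizer of its quadratic approximation by comparing
values. Locating a root by the sign of a radial derivative is standard; see \citet{OR70} and
\citet{Po88}. Comparison with a scalar function along a ray is the usual technique for
self-concordant functions; see \citet{NN94}, \citet{Ba10}, and \citet{OB21}. The lines through the
Newton point are taken from \citet{Sp24}. Our contribution is an arrangement of these ideas in
which a single inequality replaces all the stages.

\subsection{Main steps of the proof}

After a change of variables, $\ups^*=0$ and $\F\ge I$. Write $a=-\F^{-1}\nabla\zeta$ and $b=\|a\|$.
Up to an additive constant, the loss equals $\frac12\|\F^{1/2}(u-a)\|^2+\delta(u)$, where $\delta$
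is the Taylor remainder of $f$ at zero and $\|\nabla\delta(u)\|\le\tau_3\|u\|^2/2$. We let the rays
start at $a$ but keep the Taylor expansion at zero. For every unit vector $e$, this gives
\begin{equation}\label{eq:idea}
  \frac{d}{d\lambda}L(a+\lambda e)\ \ge\ \lambda-\frac{\tau_3}{2}(b+\lambda)^2 .
\end{equation}

\paragraph{Concentration}
At the first zero of the right-hand side, the slope is nonnegative in all directions. By convexity,
this zero bounds $\|\tilde\ups-a\|$.

\paragraph{3S expansions}
The Fisher expansion is now just the score equation
$\F(\tilde\ups-a)=-\nabla\delta(\tilde\ups)$. The Wilks expansion is the integral of
\eqref{eq:idea}.

\paragraph{4S expansions}
It suffices to replace $\delta(a)$ and $\nabla\delta(a)$ by their leading Taylor terms. Since $a$ is
an explicit point, no new localization and no smallness condition on the fourth derivative is
needed.

\paragraph{Constants}
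The two Fisher expansions of \citet{Sp24} cannot be proved exactly as printed, because a cubic in
one variable violates them. We prove them on the whole stated range with optimal constants. All
other claims of the six theorems listed above are obtained as printed or in a stronger form; see
Section~\ref{S:constants}.

\paragraph{Tools}
Besides Taylor's formula and the existence of a minimum on a compact set, we only use Banach's
theorem on symmetric multilinear forms, which the original proof also uses. Its short proof is
included. Sections~\ref{S:MLE} and~\ref{S:pen} present the statistical results, and
Appendix~\ref{S:opt} contains the deterministic argument.

\section{Expansions for the MLE in SLS models}\label{S:MLE}

This section states the expansions for $\tilde\ups$. They also cover a penalized MLE, since a
deterministic penalty can be included in $L$ without changing $\zeta$.

\subsection{Conditions}\label{S:cond}

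We work under the conditions of \citet{Sp24} and keep their names.

\begin{description}
\item[$(\zeta)$]
\emph{The function $\zeta=L-\E L$ has a gradient $\nabla\zeta$ which does not depend on $\ups$.}

\item[$(\nabla\zeta)$]
\emph{For some $V^2\ge\Var(\nabla\zeta)$ and for the matrices $B\ge0$ and levels $\xx>0$ used
below,}
\[
  \mathbb{P}\bigl(\|B^{1/2}V^{-1}\nabla\zeta\|\ge z(B,\xx)\bigr)\le3e^{-\xx},
  \qquad
  z^2(B,\xx)=\tr B+2\sqrt{\xx\tr B^2}+2\xx\|B\| .
\]

\item[$(\mathcal C)$]
\emph{The parameter set $\Upsilon\subseteq\R^p$ is open and convex, and $f=\E L$ is convex on it.}
\end{description}

Throughout, $f$ is twice differentiable and $\ups^*\in\Upsilon$ is its minimizer, so that
$\nabla f(\ups^*)=0$. Smoothness is measured by a symmetric positive definite matrix $D$, and we
always assume
\[
  D^2\le\kappa^2\,\F\qquad\text{for some }\kappa>0 .
\]
Define the remainder of the quadratic approximation and, when it exists, its leading term:
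\[
  \delta(u)=f(\ups^*+u)-f(\ups^*)-\tfrac12\|\F^{1/2}u\|^2,
  \qquad
  \T(u)=\tfrac16\langle\nabla^3f(\ups^*),u^{\otimes3}\rangle .
\]
The next conditions involve a radius $r$ such that $\ups^*+u\in\Upsilon$ whenever $\|Du\|\le r$.

\begin{description}
\item[$(\T_3)$]
\emph{For $\|Du\|\le r$, it holds $|\delta(u)|\le\frac{\tau_3}{6}\|Du\|^3$ and
$|\langle\nabla\delta(u),u\rangle|\le\frac{\tau_3}{2}\|Du\|^3$.}

\item[$(\T_k^*)$]
\emph{Here $k=3$ or $4$. The function $f$ is $k$ times differentiable, and}
\[
  |\langle\nabla^kf(\ups^*+u),w^{\otimes k}\rangle|\le\tau_k\|Dw\|^k,
  \qquad \|Du\|\le r,\quad w\in\R^p .
\]
\end{description}

Introduce the random variable $b$ and two radii:
\[
  b=\|D\F^{-1}\nabla\zeta\|,\qquad
  r_D=z(D\F^{-1}V^2\F^{-1}D,\xx),\qquad
  r_B=z(\F^{-1/2}V^2\F^{-1/2},\xx).
\]
For a square matrix $S$, the matrices $B=VS^\top SV$ and $SV^2S^\top$ have the same spectrum, and
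$\|B^{1/2}V^{-1}\nabla\zeta\|=\|S\nabla\zeta\|$. Hence, by $(\nabla\zeta)$, each of the events
\[
  \Omega(\xx)=\{b\le r_D\},\qquad
  \Omega_B(\xx)=\{\|\F^{-1/2}\nabla\zeta\|\le r_B\}
\]
has probability at least $1-3e^{-\xx}$.

Finally, for $0\le t<1/2$, let
\begin{equation}\label{eq:s}
  s=s(t)=\frac{2}{1+\sqrt{1-2t}}\in[1,2),
  \qquad\text{so that}\qquad s-1=\frac{ts^2}{2},
\end{equation}
and put
\begin{equation}\label{eq:c}
  c_1=\frac{s^2}{2},\qquad
  c_2=\frac{s^2(3-s)}{6},\qquad
  c_3=\frac{s^2(1+s)}{4},\qquad
  c_4=\frac{s^2(2+2s-s^2)}{24}.
\end{equation}
All five quantities increase with $t$. The setting of \citet{Sp24} is $t=4/9$, $s=3/2$.

\subsection{Expansions under third-order smoothness}

\begin{theorem}\label{T:3S}
Assume $(\zeta)$, $(\nabla\zeta)$, $(\mathcal C)$, and $(\T_3^*)$ with
\begin{equation}\label{eq:small}
  \kappa^2\tau_3\,r_D\le t<1/2,\qquad r\ge s\,r_D .
\end{equation}
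Then on $\Omega(\xx)$, the estimator $\tilde\ups$ exists, is unique, and satisfies
$\|D(\tilde\ups-\ups^*)\|\le sb$. Moreover,
\begin{align}
  \bigl\|D^{-1}\F(\tilde\ups-\ups^*+\F^{-1}\nabla\zeta)\bigr\|
    &\le c_1\tau_3b^2,\label{eq:F3}\\
  \bigl|2L(\tilde\ups)-2L(\ups^*)+\|\F^{-1/2}\nabla\zeta\|^2\bigr|
    &\le c_2\tau_3b^3.\label{eq:W3}
\end{align}
\end{theorem}

\begin{proof}
By $(\zeta)$, the loss $L$ differs from $f+\langle\nabla\zeta,\cdot\rangle$ by a constant. On
$\Omega(\xx)$, Theorem~\ref{T:basic} applies with $A=\nabla\zeta$.
\end{proof}

The Wilks expansion also holds under the weaker condition $(\T_3)$.

\begin{theorem}\label{T:3Sweak}
Assume $(\zeta)$, $(\nabla\zeta)$, $(\mathcal C)$, and $(\T_3)$ with $\kappa^3\tau_3r_B<3/8$ and
$r\ge4\kappa r_B/3$. Then on $\Omega_B(\xx)$, the loss attains its minimum. Every minimizer
satisfies $\kappa^{-1}\|D(\tilde\ups-\ups^*)\|\le\|\F^{1/2}(\tilde\ups-\ups^*)\|\le4r_B/3$, and
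\eqref{eq:W3} holds with $1/2$ in place of $c_2$.
\end{theorem}

\begin{proof}
Use Theorem~\ref{T:weak} with $A=\nabla\zeta$.
\end{proof}

\subsection{Expansions under fourth-order smoothness}

\begin{theorem}\label{T:4S}
Assume the conditions of Theorem~\ref{T:3S} and $(\T_4^*)$. Put
$\phi=\F^{-1}\{\nabla\zeta+\nabla\T(\F^{-1}\nabla\zeta)\}$. Then on $\Omega(\xx)$,
\begin{align}
  \bigl\|D^{-1}\F(\tilde\ups-\ups^*+\phi)\bigr\|
    &\le\Bigl(\frac{\tau_4}{6}+c_3\kappa^2\tau_3^2\Bigr)b^3,\label{eq:F4}\\
  \Bigl|L(\tilde\ups)-L(\ups^*)+\tfrac12\|\F^{-1/2}\nabla\zeta\|^2+\T(\F^{-1}\nabla\zeta)\Bigr|
    &\le\Bigl(\frac{\tau_4}{24}+c_4\kappa^2\tau_3^2\Bigr)b^4.\label{eq:W4}
\end{align}
The corrections obey $\|D^{-1}\nabla\T(\F^{-1}\nabla\zeta)\|\le\tau_3b^2/2$ and
$|\T(\F^{-1}\nabla\zeta)|\le\tau_3b^3/6$.
\end{theorem}

\begin{proof}
The expansions are the second part of Theorem~\ref{T:basic}. The last claim follows from
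$(\T_3^*)$ at $u=0$ and Lemma~\ref{L:Banach}.
\end{proof}

\subsection{Comparison with the original statements}\label{S:constants}

Some values of \eqref{eq:s} and \eqref{eq:c} are as follows.
\[
\begin{array}{c|ccccc}
  t   & s   & c_1 & c_2   & c_3   & c_4\\ \hline
  0   & 1   & 1/2 & 1/3   & 1/2   & 1/8\\
  3/8 & 4/3 & 8/9 & 40/81 & 28/27 & 52/243\\
  4/9 & 3/2 & 9/8 & 9/16  & 45/32 & 33/128
\end{array}
\]

\paragraph{Concentration and Wilks expansions}
Theorems 2.3 and A.6 of \citet{Sp24} are contained in our Theorems~\ref{T:3Sweak}
and~\ref{T:weak}, where the threshold $1/4$ is relaxed to $3/8$. Theorems 2.4, 2.6, A.8, and A.10
of that paper fall under the row $t=4/9$, which reproduces the concentration radius $3b/2$. The
original 4S Wilks remainder is $(\tau_4/8+\kappa^2\tau_3^2/2)b^4$ plus a term of order $b^6$.
Bound \eqref{eq:W4} is smaller, and the assumption $\kappa^2\tau_4r_D^2<1/3$ is dropped.

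\paragraph{Fisher expansions}
The remainders printed in \citet{Sp24} are $\frac34\tau_3b^2$ and
$(\tau_4/2+\kappa^2\tau_3^2)b^3$. The first follows from \eqref{eq:F3} when $c_1\le3/4$, that is,
for $t\le(2\sqrt6-4)/3=0.2996\ldots$. The second follows from \eqref{eq:F4} when $c_3\le1$, that
is, for $t\le0.364\ldots$. Both ranges include the regime $t\ll1$ in which the expansions are
applied. Between these thresholds and $4/9$ the printed bounds are false, because \eqref{eq:F3} and
\eqref{eq:F4} can be equalities with $\tau_4=0$; see Section~\ref{S:sharp}. On the whole range
$t<4/9$, the best constants are $9/8$ and $45/32$.

The constants $8/9$, $28/27$, and $52/243$ of the middle row, with the terms $\tau_4/6$ and
$\tau_4/24$, already appear in \citet{Sp25}, and we claim no priority for them. Our comparison
with that paper concerns its announced bounds and its division into stages. We have not examined
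the proofs in its Sections 3.3--3.5.

\section{Penalization and risk bounds}\label{S:pen}

This section deduces the bias-variance decomposition. For a smooth penalty $\pen_G$, let
$\tilde\ups_G$ minimize $L+\pen_G$ and let $\ups_G^*$ minimize $f_G=\E L+\pen_G$. As before,
$\ups^*$ minimizes $\E L$. The objects $\F_G=\nabla^2f_G(\ups_G^*)$, $\T$, $b$, $r_D$, and
$\Omega(\xx)$ now refer to $f_G$ at $\ups_G^*$. With $M=\nabla\pen_G(\ups^*)$ and
$b_D=\|D\F_G^{-1}M\|$, define
\begin{align*}
  \eta_3&=\F_G^{-1}(\nabla\zeta+M),
  &\epsilon_3&=c_1\tau_3(b^2+b_D^2),\\
  \eta_4&=\eta_3+\F_G^{-1}\bigl\{\nabla\T(\F_G^{-1}\nabla\zeta)-\nabla\T(\F_G^{-1}M)\bigr\},
  &\epsilon_4&=(\tau_4/6+c_3\kappa^2\tau_3^2)(b^3+b_D^3).
\end{align*}

\begin{theorem}\label{T:risk}
Let $L+\pen_G$ satisfy the conditions of Theorem~\ref{T:3S}, with $\max(r_D,b_D)$ in place of $r_D$
in \eqref{eq:small}. Let $k=3$, or let $k=4$ and assume also $(\T_4^*)$. Then for any linear mapping
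$Q$, on $\Omega(\xx)$,
\begin{equation}\label{eq:loss}
  \|Q(\tilde\ups_G-\ups^*+\eta_k)\|\le\|Q\F_G^{-1}D\|\,\epsilon_k .
\end{equation}
Further, let $\mathcal R_k=\E\{\|Q\eta_k\|^2\Ind_{\Omega(\xx)}\}$, and let $\alpha\in[0,1)$ satisfy
$\|Q\F_G^{-1}D\|^2\,\E\{\epsilon_k^2\Ind_{\Omega(\xx)}\}\le\alpha^2\mathcal R_k$. Then
\begin{equation}\label{eq:risk}
  (1-\alpha)^2\mathcal R_k
  \le\E\bigl\{\|Q(\tilde\ups_G-\ups^*)\|^2\Ind_{\Omega(\xx)}\bigr\}
  \le(1+\alpha)^2\mathcal R_k .
\end{equation}
\end{theorem}

\begin{proof}
As $\nabla f_G(\ups^*)=M$, the point $\ups^*$ minimizes the convex function
$f_G-\langle M,\cdot\rangle$. Apply Theorem~\ref{T:basic} to $f_G$ with $A=\nabla\zeta$ and with
$A=-M$, subtract the two expansions, and write $Q=(Q\F_G^{-1}D)(D^{-1}\F_G)$. This gives
\eqref{eq:loss}, and the triangle inequality in $L^2$ gives \eqref{eq:risk}.
\end{proof}

\begin{remark}
It holds $\mathcal R_3\le\tr\Var(Q\F_G^{-1}\nabla\zeta)+\|Q\F_G^{-1}M\|^2$. With
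$p_D=\tr(D\F_G^{-1}V^2\F_G^{-1}D)$, the moment condition
$\E\{b^4\Ind_{\Omega(\xx)}\}\le C_4^2p_D^2$ permits the choice
\[
  \alpha=c_1\tau_3\,\|Q\F_G^{-1}D\|\,(C_4\,p_D+b_D^2)\,\mathcal R_3^{-1/2}.
\]
This is the squared risk bound of \citet[Theorem 3.3]{Sp24}, with $c_1$ in place of $3/4$.
In $\eta_4$, the term $\nabla\T(\F_G^{-1}M)$ has a minus sign because the derivatives are taken at
$\ups_G^*$. The plus sign used in that paper corresponds to derivatives taken at $\ups^*$.
\end{remark}

\appendix
\section{Perturbed convex optimization}\label{S:opt}

Let $f$ be a convex function on an open convex set $\Upsilon$, with $\ups^*$, $\F$, $D$, $\kappa$,
$\delta$, and $\T$ as in Section~\ref{S:cond}. For a vector $A$, consider
\[
  g(\ups)=f(\ups)+\langle A,\ups\rangle,\qquad
  b=\|D\F^{-1}A\|,\qquad
  W=\inf_{\Upsilon}g-g(\ups^*)+\tfrac12\|\F^{-1/2}A\|^2 .
\]

\subsection{Normalization and Taylor bounds}

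The substitution $u=\kappa^{-1}D(\ups-\ups^*)$ replaces $\F$ by $\kappa^2D^{-1}\F D^{-1}\ge I$, and
$(b,r,\tau_k)$ by $(b/\kappa,\,r/\kappa,\,\kappa^k\tau_k)$. It preserves $W$, $\|\F^{-1/2}A\|$, and
the form of all statements below. In the proofs we therefore assume
\[
  \ups^*=0,\qquad D=I,\qquad\kappa=1,\qquad\F\ge I .
\]

The next lemma is due to \citet{Ba38}. For completeness, we recall the classical bisector
argument; cf.\ \citet{BS71} and \citet[Appendix 1]{NN94}.

\begin{lemma}\label{L:Banach}
For a symmetric $k$-linear form $S$ on $\R^p$, the maximum $N$ of $|S(w_1,\dots,w_k)|$ over unit
vectors is attained with $w_1=\dots=w_k$.
\end{lemma}

\begin{proof}
Fix a vector $v$ which is orthogonal to no member of some maximizing tuple. Among all maximizing
tuples, take one with the largest $\prod_i|\langle v,w_i\rangle|$. Changing the signs of the $w_i$
and of $S$, assume $\langle v,w_i\rangle>0$ and $S(w_1,\dots,w_k)=N$. The symmetric matrix
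$H=S(\cdot,\cdot,w_3,\dots,w_k)$ has norm $N$, so $Hw_1=Nw_2$ and $Hw_2=Nw_1$. Hence the tuple
remains maximizing when both $w_1$ and $w_2$ are replaced by $w=(w_1+w_2)/\|w_1+w_2\|$. If
$w_1\ne w_2$, then $\|w_1+w_2\|<2$ and
$\langle v,w\rangle^2>\langle v,w_1\rangle\langle v,w_2\rangle$, a contradiction. The same applies
to every pair.
\end{proof}

So $(\T_k^*)$ also bounds the mixed derivatives of order $k$ by $\tau_k$. At zero, $\delta$ vanishes
with its first two derivatives, and $\delta-\T$ vanishes with its first three. For $\|u\|\le r$,
Taylor's formula on the segment $[0,u]$ therefore yields under $(\T_3^*)$
\begin{equation}\label{eq:taylor3}
  |\delta(u)|\le\frac{\tau_3}{6}\|u\|^3,\qquad
  \|\nabla\delta(u)\|\le\frac{\tau_3}{2}\|u\|^2,\qquad
  \|\nabla^2\delta(u)\|\le\tau_3\|u\|,
\end{equation}
and under $(\T_4^*)$
\begin{equation}\label{eq:taylor4}
  |\delta(u)-\T(u)|\le\frac{\tau_4}{24}\|u\|^4,\qquad
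  \|\nabla\delta(u)-\nabla\T(u)\|\le\frac{\tau_4}{6}\|u\|^3 .
\end{equation}

\subsection{The basic lemma}

\begin{theorem}\label{T:basic}
Assume $(\T_3^*)$ with $\kappa^2\tau_3b\le t<1/2$ and $r\ge sb$; see \eqref{eq:s} and \eqref{eq:c}.
Then $g$ has a unique minimizer $\ups^\circ$. It satisfies $\|D(\ups^\circ-\ups^*)\|\le sb$ and,
with $\Delta=\ups^\circ-\ups^*+\F^{-1}A$,
\begin{equation}\label{eq:det3}
  \|D^{-1}\F\Delta\|\le c_1\tau_3b^2,\qquad 2|W|\le c_2\tau_3b^3 .
\end{equation}
If $(\T_4^*)$ holds as well, then
\begin{equation}\label{eq:det4}
\begin{aligned}
  \bigl\|D^{-1}\{\F\Delta+\nabla\T(\F^{-1}A)\}\bigr\|
    &\le(\tau_4/6+c_3\kappa^2\tau_3^2)\,b^3,\\
  \bigl|W+\T(\F^{-1}A)\bigr|
    &\le(\tau_4/24+c_4\kappa^2\tau_3^2)\,b^4 .
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
As the constants increase with $t$, we may take $t=\tau_3b$. Let $a=-\F^{-1}A$, so $\|a\|=b$.
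After adding a constant to $g$, we have $W=\inf g$ and
\begin{equation}\label{eq:g}
  g(u)=\tfrac12\|\F^{1/2}(u-a)\|^2+\delta(u).
\end{equation}
We compare $g$ with the scalar function
\[
  m(y)=\tfrac12(y-b)^2-\tfrac16\tau_3y^3 .
\]
By \eqref{eq:s}, the point $\rho=sb$ satisfies $\rho-b=\tau_3\rho^2/2$, that is, $m'(\rho)=0$. Also
$\tau_3\rho<1$, so $\rho$ minimizes $m$ on the set $\{\tau_3y\le1\}$, where $m$ is convex.

\emph{Concentration.}
For a unit vector $e$ and $0\le\lambda\le\rho-b$, it holds $\|a+\lambda e\|\le b+\lambda\le r$. By
\eqref{eq:g} and \eqref{eq:taylor3},
\begin{equation}\label{eq:slope}
  \frac{d}{d\lambda}\,g(a+\lambda e)
  =\lambda\langle\F e,e\rangle+\langle\nabla\delta(a+\lambda e),e\rangle
  \ \ge\ \lambda-\frac{\tau_3}{2}(b+\lambda)^2=m'(b+\lambda).
\end{equation}
The right-hand side vanishes at $\lambda=\rho-b$. Being convex, $g$ does not decrease along any ray
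from $a$ once the ray has left the ball $\|u-a\|\le\rho-b$. A minimizer
$\ups^\circ=a+\lambda^\circ e$ of $g$ over this ball is thus a global one, and
$\|\ups^\circ\|\le\rho$. It is unique because $\nabla^2g(\ups^\circ)\ge(1-\tau_3\rho)I>0$.

\emph{Third order.}
The equation $\nabla g(\ups^\circ)=0$ and the integral of \eqref{eq:slope} over
$[0,\lambda^\circ]$ give, in view of $g(a)=\delta(a)$,
\begin{equation}\label{eq:two}
  \F\Delta=-\nabla\delta(\ups^\circ),
  \qquad
  m(\rho)-m(b)\le W-\delta(a)\le0 .
\end{equation}
By \eqref{eq:taylor3}, $\|\F\Delta\|\le\tau_3\rho^2/2=c_1\tau_3b^2$. Also
$|\delta(a)|\le-m(b)\le-m(\rho)$, whence
\[
  2|W|\le-2m(\rho)=\tfrac16\tau_3\rho^2(3b-\rho)=c_2\tau_3b^3 .
\]

\emph{Fourth order.}
Use \eqref{eq:two} again, with the bound on $\nabla^2\delta$ along the segment $[a,\ups^\circ]$ and
the identity $\rho-b=\tau_3\rho^2/2$:
\begin{align*}
  \|\F\Delta+\nabla\delta(a)\|
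    &\le\int_b^\rho\tau_3y\,dy=\tfrac14\tau_3^2\rho^2(\rho+b)=c_3\tau_3^2b^3,\\
  |W-\delta(a)|
    &\le\tfrac16\tau_3(\rho^3-b^3)-\tfrac12(\rho-b)^2=c_4\tau_3^2b^4 .
\end{align*}
Now \eqref{eq:det4} follows from \eqref{eq:taylor4} at $u=a$, since $\T$ is odd and $\nabla\T$ is
even.
\end{proof}

\subsection{The minimal value under weaker smoothness}

Condition $(\T_3)$ controls $\nabla\delta$ only in the radial direction, so here the rays start at
$\ups^*$.

\begin{theorem}\label{T:weak}
Let $\beta=\|\F^{-1/2}A\|$. Assume $(\T_3)$ with $\kappa^3\tau_3\beta<3/8$ and
$r\ge4\kappa\beta/3$. Then $g$ attains its minimum, every minimizer satisfies
$\|\F^{1/2}(\ups^\circ-\ups^*)\|\le4\beta/3$, and $2|W|\le\tau_3b^3/2$.
\end{theorem}

\begin{proof}
The case $\beta=0$ is trivial. Otherwise, as $b\le\beta$, we can use $a$, $m$, $\rho$, and
\eqref{eq:g} from the previous proof, with $t=\tau_3b<3/8$. If $\|\F^{1/2}e\|=1$, then $\|e\|\le1$,
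and at $\lambda=4\beta/3$
\[
  \frac{d}{d\lambda}\,g(\lambda e)\ge\lambda-\beta-\frac{\tau_3\lambda^2}{2}
  =\frac{\beta}{3}\Bigl(1-\frac{8\tau_3\beta}{3}\Bigr)>0 .
\]
Convexity yields the first two claims. In particular, $\tau_3\|\ups^\circ\|\le1$, and \eqref{eq:g}
gives
\[
  m(\rho)\le m(\|\ups^\circ\|)\le g(\ups^\circ)=W\le g(a)\le-m(b)\le-m(\rho).
\]
It remains to note that $-2m(\rho)=c_2\tau_3b^3\le\frac{40}{81}\tau_3b^3$.
\end{proof}

\subsection{Optimality of the constants}\label{S:sharp}

Let $p=1$, $0<t=\tau_3b<1/2$, and $sb\le r<1/\tau_3$. Take a smooth strongly convex function $f$ on
$\R$ with
\[
  f(y)=\tfrac12y^2-\tfrac16\tau_3y^3,\qquad|y|\le r .
\]
It exists because the second derivative of this cubic is at least $1-\tau_3r>0$ on $[-r,r]$. Here
$\F=D=\kappa=1$, and $(\T_3^*)$, $(\T_4^*)$ hold with $\tau_4=0$. For $A=-b$, the function
\eqref{eq:g} coincides with $m$ on $[-r,r]$. Hence $\ups^\circ=sb$ and $W=m(sb)$, and \emph{all five
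bounds of Theorem~\ref{T:basic} are equalities.}

For instance, $\tau_3=3/8$, $b=1$, and $r=3/2$ meet the assumptions of Theorems A.8 and A.10 of
\citet{Sp24}. Then $\ups^\circ=4/3$, and the two Fisher remainders equal
\[
  \frac13>\frac{9}{32}=\frac34\tau_3b^2,
  \qquad
  \frac13-\frac{3}{16}=\frac{7}{48}>\frac{9}{64}=\tau_3^2b^3 .
\]
For a statistical version, take $L(y)=f(y)+\xi y$ with $\xi$ standard normal, $V=1$,
$\tau_3=3/(8r_D)$, and $r=3r_D/2$. Both printed bounds fail when $-\xi$ is slightly below $r_D$,
which is an event of positive probability inside $\Omega(\xx)$.

\begin{remark}
The discrepancy can be traced to the third inequality of Lemma A.9 in \citet{Sp24}. In our
normalization, it bounds $\|\nabla\delta(u_1)-\nabla\delta(u)\|$ by a multiple of $\|u_1-u\|^2$ for
all $u,u_1$ in the local set. Letting $u_1\to u$ shows that this can hold only if $f$ is quadratic
there.
\end{remark}

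\end{document}
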